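\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}

\title{Soliton Condensates for the Focusing Nonlinear\\ Schr\"odinger Equation: Arbitrary Spectral Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study soliton condensates for the focusing NLS (fNLS) whose spectral support is an arbitrary finite system of smooth arcs. Tovbis and Wang reduced the kinetic equation to Whitham equations when the arcs lie on one fixed circle centered on the real axis. We remove this restriction and also allow the arcs to change shape. The nonlinear dispersion relations are solved by two differentials $dp$, $dq$ on the Schottky double of the slit half-plane. We prove that the kinetic equation holds if and only if each free endpoint and each side of each arc is transported with the velocity $dq/dp$. These conditions turn out to be rigid. A real-analytic family with bounded spectrum, defined on an unbounded $x$-interval, solves the kinetic equation if and only if its arcs slide along fixed curves and its endpoints satisfy a diagonal Whitham system. The curves are arbitrary, and the system is always semi-Hamiltonian. Explicit formulae are given in genus zero and one.
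\end{abstract}

\section{Introduction}

\subsection{Soliton gases and the kinetic equation}

Solitons of an integrable equation survive collisions and only shift their positions, so a large ensemble of them can be treated as a gas. The kinetic description of such a gas was begun by V.E.~Zakharov \cite{Za} for rarefied Korteweg--de Vries (KdV) gases and extended to dense gases in \cite{El,EK}. For the fNLS
\[
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0,
\]
G.~El and A.~Tovbis \cite{ET} obtained it from a large genus (thermodynamic) limit of finite gap solutions.

In their theory a gas is specified by a compact spectral support $\G^+\subset\overline{\C^+}$ and a spectral scaling function $\sigma\ge0$ on $\G^+$. The densest gas on a given support has $\sigma\equiv0$ and is called a \emph{soliton condensate}. Its density of states (DOS) $u$ and density of fluxes (DOF) $v$ solve the nonlinear dispersion relations (NDR)
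\begin{equation}\label{NDR}
G[u](z)=\Im z,\qquad G[v](z)=-2\Im z^2,\qquad z\in\G^+,
\end{equation}
where
\[
G[f](z)=\int_{\G^+}\log\left|\frac{z-\bar w}{z-w}\right|f(w)\,|dw|.
\]
The ratio $s=v/u$ is the effective velocity. In a non-equilibrium condensate $\G^+$ depends on the macroscopic variables $x$, $t$, and one adds the continuity equation
\begin{equation}\label{PDE}
\partial_tu+\partial_xv=0 .
\end{equation}
The system \eqref{NDR}--\eqref{PDE} is the \emph{kinetic equation}. As in \cite{TW}, we take it as the starting point and do not discuss its derivation.

\subsection{Bound state and circular condensates}

Existence and uniqueness for \eqref{NDR} were proved by A.~Kuijlaars and A.~Tovbis \cite{KT} under mild conditions on $\G^+\subset\C^+$. They also solved \eqref{NDR} for bound state condensates, where $\G^+$ lies on a vertical line and $s$ is constant. For KdV condensates the kinetic equation was reduced in \cite{CERT} to the Whitham equations of \cite{FFM}. The defocusing NLS was treated in \cite{TWd}.

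For the fNLS, the closest earlier work is that of A.~Tovbis and F.~Wang \cite{TW}. They solved \eqref{NDR} for arcs of a circle $|z|=\rho$. Keeping the circle fixed and assuming $\G^+\cap\R=\varnothing$, they showed that \eqref{PDE} is equivalent to Whitham equations for the endpoints. Their method turns \eqref{NDR} into a finite Hilbert transform and leads to a hyperelliptic surface. It depends on a reflection symmetry of the half-plane that fixes $\G^+$, and only vertical lines and circles centered on $\R$ have one.

General supports were studied by M.~Bertola and A.~Tovbis \cite{BT}, who described $G[u]$ by a Dirichlet problem and an associated quasimomentum in order to minimize the average intensity. That work concerns equilibrium condensates. Limits of particular $N$-soliton solutions with eigenvalues on a horizontal line were found in \cite{GMM}. To our knowledge, no reduction of \eqref{NDR}--\eqref{PDE} has been published for other curves, or for arcs that change shape.

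We give such a reduction for arbitrary smooth arcs. The results are stated in Section~\ref{s-main} and proved in Sections~\ref{s-1}--\ref{s-3}. Section~\ref{s-ex} contains the genus 0 and genus 1 formulae. In Section~\ref{s-mod} we show that the modulation equations are integrable.

\subsection{Main results}\label{s-main}

\begin{Definition}
A contour $\G^+$ is \emph{admissible} if it is a union of $N$ disjoint simple $C^\infty$ arcs $\gamma_k(\tau)$, $0\le\tau\le1$, with $\partial_\tau\gamma_k\neq0$, each of one of two types. A \emph{floating} arc lies in $\C^+$. A \emph{rooted} arc starts at a point of $\R$ (its root), is transversal to $\R$ there, and otherwise lies in $\C^+$. The number of floating arcs is denoted by $g$. The endpoints in $\C^+$ are called \emph{tips} and are denoted by $z_1,\dots,z_{N+g}$.
\end{Definition}

The domain $\Omega=\C^+\setminus\G^+$ is conformally equivalent to a domain bounded by $g+1$ circles. Gluing it to its mirror image gives the \emph{Schottky double} $\mathfrak R$. This is a compact Riemann surface of genus $g$ with an antiholomorphic involution $P\mapsto P^*$, whose fixed points form $g+1$ \emph{ovals}. Each floating arc gives one oval. The remaining, outer, oval is formed by $\R\cup\{\infty\}$ and the rooted arcs.

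A tip corresponds to one point of an oval. An interior point of an arc corresponds to two, and the subscripts $\pm$ denote boundary values from the left and the right. If $\G^+\subset\{|z|<R\}$, then $\{R\le|z|\le\infty\}$ is a part of $\mathfrak R$, on which $z^*=\bar z$.

Let $dp$, $dq$ be the unique meromorphic differentials on $\mathfrak R$ that have real periods, no poles except $\infty$, and the expansions
\[
dp=\bigl(1+O(z^{-2})\bigr)dz,\qquad dq=\bigl(-4z+O(z^{-2})\bigr)dz .
\]
We write $p'=dp/dz$, $q'=dq/dz$ in $\Omega$ and set
\[
S=\frac{dq}{dp},\qquad V_j=S(z_j).
\]

\begin{Theorem}\label{th1}
Let $\G^+$ be admissible. Then $dp$ has no zeros on the ovals, and $S$ is real and finite there except at $\infty$. The functions
\begin{equation}\label{uv}
u=\frac{|p'_+|+|p'_-|}{2\pi},\qquad v=\frac{S_+|p'_+|+S_-|p'_-|}{2\pi}
\end{equation}
are the unique solutions of \eqref{NDR} in $L^\nu(\G^+)$, $1<\nu<2$. Moreover, $u>0$ away from the endpoints, and $s(z)\to V_j$ as $z\to z_j$.
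\end{Theorem}

Now let $\G^+(x,t)$ be a family of admissible contours, each arc keeping its type. We call the family \emph{smooth}, or \emph{real-analytic}, if the maps $\gamma_k(\tau;x,t)$ are so in all variables. Since the support moves, we understand \eqref{PDE} as
\[
\partial_t\int f u\,|dz|+\partial_x\int f v\,|dz|=0\qquad\text{for all } f\in C_c^\infty(\C^+).
\]
Let $T$ be the unit tangent to $\gamma_k$. The normal displacements of the arc are
\[
n^x=\Im\bigl(\overline T\,\partial_x\gamma_k\bigr),\qquad n^t=\Im\bigl(\overline T\,\partial_t\gamma_k\bigr).
\]
We say that the arc \emph{slides} if $n^x\equiv n^t\equiv0$. This is the case if it stays on a fixed curve. For real-analytic families the converse also holds, the curve being the analytic continuation of the arc.

\begin{Theorem}\label{th2}
A smooth family of admissible contours solves the kinetic equation \eqref{NDR}--\eqref{PDE} if and only if
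\begin{alignat}{2}
\partial_tz_j+V_j\,\partial_xz_j&=0\qquad&&\text{at every tip},\label{tip}\\
n^t+S_+n^x=n^t+S_-n^x&=0\qquad&&\text{at every interior point of every arc}.\label{side}
\end{alignat}
In particular, let the arcs lie on arbitrary fixed smooth curves, and let $\alpha_j$ be a coordinate of $z_j$ on its curve. Then the kinetic equation is equivalent to the Whitham system
\begin{equation}\label{Whit}
\partial_t\alpha_j+V_j(\vec\alpha)\,\partial_x\alpha_j=0,\qquad j=1,\dots,N+g .
\end{equation}
\end{Theorem}

For arcs of the circle $|z|=\rho$, uniqueness shows that \eqref{uv} agrees with \cite[Theorem~1.3]{TW}. Since $V_j=\lim v/u$, system \eqref{Whit} is then that of \cite[Theorem~1.4]{TW}, and the condition $\G^+\cap\R=\varnothing$ is no longer needed.

Conditions \eqref{side} leave room for an arc to change shape when $S_+=S_-$ on it. Such motion would not be surprising. The collisionless equation $\partial_tu-4\Re z\,\partial_xu=0$ has many solutions supported on curves that change shape, and point supports can move in an interacting gas \cite{EPT}. The next theorem shows that condensates behave differently.

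\begin{Theorem}\label{th3}
\leavevmode
\begin{itemize}
\item[(i)] In a smooth family that solves the kinetic equation, every rooted arc slides.
\item[(ii)] Let $\G^+(x,t)$ be a real-analytic family on $\Sigma=I\times(t_1,t_2)$, where $I$ is an unbounded open interval, and let all the contours lie in one disc. Then the family solves the kinetic equation if and only if every arc slides and the tips satisfy \eqref{Whit}.
\end{itemize}
\end{Theorem}

Part (ii) applies, for example, to real-analytic families periodic in $x$, on any relatively compact time interval. We do not know whether its hypotheses can be dropped for floating arcs. All our statements concern solutions before breaking, so the number of arcs is fixed.

\begin{Remark}
The formula for $u$ in \eqref{uv} is the classical expression of a density through normal derivatives of its potential; compare \cite{KT,BT}. The link between growing slits and diagonal hydrodynamic systems is due to J.~Gibbons and S.~Tsarev \cite{GT} for simply connected domains; see also the review \cite{ATZ}. Hadamard variations and Schottky doubles were connected with Whitham hierarchies in \cite{KMZ}. Our main contributions are Theorems~\ref{th2} and~\ref{th3}.
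\end{Remark}

\section{Proof of Theorem \ref{th1}}\label{s-1}

Put $U=\Im\int dp$ and $W=\Im\int dq$, with base point on $\R$. These are single-valued harmonic functions on $\mathfrak R\setminus\{\infty\}$. By uniqueness, the involution carries $dp$ and $dq$ into their complex conjugates. Hence $U$ and $W$ are odd, they vanish on all ovals, and $S(P^*)=\overline{S(P)}$. We regard $U$, $W$ as continuous functions on $\overline{\C^+}$, harmonic in $\Omega$ and zero on $\G^+\cup\R$, with
\[
U=\Im z+O(1/z),\qquad W=-2\Im z^2+O(1/z),\qquad z\to\infty .
\]
By the maximum principle, $U>0$ in $\Omega$. Near a zero of $dp$ on an oval, $U$ would take both signs in $\Omega$. So there are no such zeros, and the first assertion follows. As $dp$ has $2g$ zeros, exactly $g$ of them lie in $\Omega$.

We next record the boundary behavior. Away from the endpoints, $U$ and $W$ are smooth up to each side of an arc. There $Tp'_\pm$ is real, and the inner normal derivative of $U$ equals $\pm Tp'_\pm=|p'_\pm|$. It is positive by Hopf's lemma. The inner normal derivative of $W$ is $S_\pm|p'_\pm|$.

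At a tip $z_j$, let $T_j$ be the unit tangent pointing away from the arc, and put $\xi=((z-z_j)/T_j)^{1/2}$. Near $z_j$ the arc has the form $z-z_j=-T_j\varrho^2h(\varrho^2)$, with $h$ smooth and $h(0)=1$. Its two sides therefore become the smooth curve $\xi=i\varrho\sqrt{h(\varrho^2)}$, $\varrho\in(-\varepsilon,\varepsilon)$. We choose the branch so that $\Omega$ lies to the right. The local primitives $p$, $q$ are smooth in $\xi$ up to this curve, and Hopf's lemma gives
\begin{equation}\label{loc-tip}
p=p(z_j)+ia_j\xi+O(\xi^2),\qquad q=q(z_j)+ia_jV_j\xi+O(\xi^2),\qquad a_j>0 .
\end{equation}

At a root $z_*$, the domain has two corners, each of opening less than $\pi$. Each lies locally in a slightly wider straight sector of opening $\pi/(1+\delta)$, $\delta>0$. Compare $U$ and $W$ with the positive harmonic function of degree $1+\delta$ in that sector, and apply Schauder estimates on dyadic annuli. This gives
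\begin{equation}\label{loc-root}
|\nabla^lU|+|\nabla^lW|\le C|z-z_*|^{1+\delta-l},\qquad l=0,1,2 .
\end{equation}

Thus the functions \eqref{uv} are bounded except for singularities $O(|z-z_j|^{-1/2})$ at the tips, and they belong to $L^\nu$. By Green's formula,
\begin{equation}\label{Lap}
\Delta U=2\pi u\,|dz|,\qquad \Delta W=2\pi v\,|dz|
\end{equation}
as distributions in $\C^+$. The Green potential of an $L^\nu$ density is continuous, by H\"older's inequality, and vanishes on $\R\cup\{\infty\}$. The maximum principle now yields
\[
U=\Im z-G[u],\qquad W=-2\Im z^2-G[v],
\]
and \eqref{NDR} follows. If $f\in L^\nu$ and $G[f]=0$ on $\G^+$, then $G[f]\equiv0$ by the same principle, so $f=0$. Finally, $s$ is a convex combination of $S_+$ and $S_-$, which both tend to $V_j$. \qed

\begin{Remark}
Let the cycle $A_k$ run in $\Omega$ from $\R$ to the $k$-th floating arc and return along the mirror path. Then $dp$, $dq$ have zero $A$-periods. Let $\vec w$ be the normalized holomorphic differentials, $\theta$ a theta function with nonsingular odd characteristic, and $\kappa=1/z(Q)$. Comparing principal parts, we get
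\[
dp=-d_P\,\partial_\kappa\log\theta\Bigl(\int_Q^P\vec w\Bigr)\Big|_{\kappa=0},\qquad
dq=2\,d_P\,\partial^2_\kappa\log\theta\Bigl(\int_Q^P\vec w\Bigr)\Big|_{\kappa=0}.
\]
\end{Remark}

We will need three more properties of $S$.

\begin{Lemma}\label{lem-S}
Let $\G^+\subset\{|z|<R\}$.
\begin{itemize}
\item[(a)] $|S|\le12R$ at the points of the ovals that lie over $|z|\le R$.
\item[(b)] There is an absolute constant $C\ge 1$ such that on $|z|\ge CR$ we have $p'\neq0$ and $3|z|\le|S|\le5|z|$, and $S$ is injective there.
\item[(c)] $S$ is injective on the outer oval.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The maximum principle gives $0\le G[u]\le\min(R,\Im z)$ and $|G[v]|\le4R\,G[u]$. It also gives $G[u]\le R^2\Im z/|z|^2$ for $|z|\ge R$. On $|z|=2R$ we therefore have $U\ge\frac34\Im z$ and $|W|\le9R\Im z$. Hence $|W|\le12R\,U$ in $\Omega\cap\{|z|<2R\}$. On an oval, $S$ is the limit of $W/U$ along the normal.

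(b) The functions $p-z$ and $q+2z^2$ are holomorphic in $R<|z|\le\infty$. Their imaginary parts are bounded by $R$ and $4R^2$. Cauchy estimates give
\begin{equation}\label{S-inf}
\frac1S=-\frac1{4z}\bigl(1+O(R^2z^{-2})\bigr),\qquad p'=1+O(R^2z^{-2})
\end{equation}
for large $|z|/R$, with absolute constants. So the derivative of $1/S$ with respect to $1/z$ is close to $-1/4$ on a disc $|1/z|\le1/(CR)$, and (b) follows.

(c) Suppose that $S(P_1)=S(P_2)=c$ at two distinct finite points of the outer oval. Put $h=W-cU$. By the maximum principle, each component of $\{h\neq0\}\cap\Omega$ is unbounded. Since $q-cp$ has a double pole, $h$ has exactly one positive and one negative sector at $\infty$ in $\Omega$. Hence both sets $D_\pm=\{\pm h>0\}\cap\Omega$ are connected.

The points $P_1$, $P_2$ are critical points of $h$. Thus each of $P_1$, $P_2$, $\infty$ is accessible from both $D_+$ and $D_-$. In the circular model of $\Omega$, these three points are also accessible from the complementary disc bounded by the outer oval. This embeds the graph $K_{3,3}$ in the sphere, which is impossible.
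\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s-2}

We first derive a Hadamard formula that remains valid at tips and roots. Let $\G^+(y)$ be a smooth family with parameters $y$, let $r$ be one of them, and fix a value $y_0$.

Extend the displacements $\gamma_k(\tau;y)-\gamma_k(\tau;y_0)$ from $\G^+(y_0)$ to $\overline{\C^+}$ by a fixed linear operator, bounded in $C^2$. The extension can be supported in any prescribed neighborhood of $\G^+(y_0)$. Near a root we extend along horizontal lines, so that the extension is real on $\R$. Adding the identity, we obtain for $y$ near $y_0$ diffeomorphisms $\Psi_y$ of $\overline{\C^+}$ that map $\Omega=\Omega(y_0)$ onto $\Omega(y)$. Put $X_r=\partial_r\Psi_y|_{y_0}$.

Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ in the Dirichlet norm. A function of finite energy that tends to zero at $\partial\Omega$ and at $\infty$ belongs to $\mathcal H$. The only harmonic element of $\mathcal H$ is zero. Derivatives in $y$ are always taken at fixed $z$.

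\begin{Lemma}\label{lem-var}
The functions $U$, $W$ are $C^1$ in $y$ with values in $L^2_{\rm loc}(\overline{\C^+})$. At $y_0$ their derivatives are harmonic in $\Omega$, and
\begin{equation}\label{Had}
\partial_rU+\Im(p'X_r)\in\mathcal H,\qquad \partial_rW+\Im(q'X_r)\in\mathcal H .
\end{equation}
If the family is real-analytic, then $p'-1$ and $q'+4z$ are jointly analytic in $(z,y)$ for $z\in\Omega(y)$, and also outside any disc $\{|z|\le R\}$ containing the contours, including at $z=\infty$.
\end{Lemma}

\begin{proof}
We use the standard pull-back argument; see \cite[Chapter~5]{HP}. Let $\chi$ be a smooth cutoff that equals $1$ near $\infty$ and vanishes on a disc containing $\G^+$ and the support of $\Psi_y-\mathrm{id}$. The function $w_y=U(\cdot\,;y)\circ\Psi_y-\chi\Im z$ lies in $\mathcal H$ and satisfies
\[
\int A_y\nabla w_y\cdot\nabla\varphi=\int\varphi\,\Delta(\chi\Im z)\quad(\varphi\in\mathcal H),\qquad
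A_y=\det(D\Psi_y)\,D\Psi_y^{-1}D\Psi_y^{-\top}.
\]
The right-hand side is a bounded functional that does not depend on $y$. The matrix $A_y$ is uniformly positive, and it depends on $y$ smoothly (respectively, analytically) in $L^\infty$. By the Lax--Milgram theorem, $w_y\in\mathcal H$ depends on $y$ in the same way.

Extend $w_y$ by zero to $\G^+$. The chain rule, applied to $U=(w_y+\chi\Im z)\circ\Psi_y^{-1}$, gives the $C^1$ dependence in $L^2_{\rm loc}$ and the identity $\partial_rU=\partial_rw_y-X_r\cdot\nabla U$ at $y_0$. This is \eqref{Had}. Away from the arcs we may take $\Psi_y=\mathrm{id}$. The remaining claims then follow from interior estimates for harmonic functions and reflection in $\R$. The proof for $W$ is the same.
\end{proof}

We now describe the functions $\Im(p'X_r)$ and $\Im(q'X_r)$. They have bounded support and vanish on $\R$. By \eqref{loc-root}, they tend to zero at the roots and have finite energy near them. On the two sides of an arc,
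\begin{equation}\label{trace}
\Im(p'_\pm X_r)=\pm|p'_\pm|\,n^r,\qquad \Im(q'_\pm X_r)=\pm S_\pm|p'_\pm|\,n^r .
\end{equation}
Near a tip, $p'=(dp/d\xi)/(2T_j\xi)$. Moreover $X_r-\partial_rz_j=O(|\xi|^2)$, and its gradient in $\xi$ is $O(|\xi|)$. So \eqref{loc-tip} gives
\begin{equation}\label{sing}
\Im(p'X_r)=\frac{a_j}2\Re\frac{\partial_rz_j}{T_j\xi}+L_1,\qquad
\Im(q'X_r)=\frac{a_jV_j}2\Re\frac{\partial_rz_j}{T_j\xi}+L_2,
\end{equation}
where $L_1$, $L_2$ are Lipschitz in $\xi$.

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $(x,t)$ and put $Z=\partial_tU+\partial_xW$. By \eqref{Lap}, equation \eqref{PDE} says that $Z$ is harmonic in all of $\C^+$. We claim that this is equivalent to $Z\equiv0$.

Suppose that $Z$ is harmonic in $\C^+$. By \eqref{Had}, it extends by odd reflection across $\R\cup\{\infty\}$, except possibly at the roots. Near a root, it is an odd square-integrable harmonic function in a punctured disc. Square integrability excludes poles and oddness excludes a logarithm. So $Z$ is harmonic and odd on the whole sphere, and $Z\equiv0$. The converse is trivial.

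Next let $F=\Im(p'X_t+q'X_x)$. By \eqref{Had}, $Z+F\in\mathcal H$. Since $Z$ is harmonic in $\Omega$, we have $Z\equiv0$ if and only if $F\in\mathcal H$.

The Dirichlet integral is conformally invariant, and $\Re(c/\xi)$ has infinite energy near $\xi=0$ unless $c=0$. By \eqref{sing}, $F$ therefore has finite energy if and only if \eqref{tip} holds. By \eqref{trace}, $F$ vanishes on both sides of all arcs if and only if \eqref{side} holds. Both properties are necessary for $F\in\mathcal H$. If both hold, then $F$ is Lipschitz in $\xi$ near each tip, so it tends to zero at every point of $\partial\Omega$. Hence $F\in\mathcal H$.

For arcs on fixed curves, \eqref{side} is trivially satisfied and \eqref{tip} becomes \eqref{Whit}.
\end{proof}

The same formulae describe variations near a sliding arc. At a tip we use the local coordinate $\eta=(p-p(z_j))/(ia_j)=\xi+O(\xi^2)$ on $\mathfrak R$. It is imaginary on the oval.

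\begin{Lemma}\label{lem-slide}
Suppose that $n^r=0$ along $\gamma_k$. Then $\partial_rU$ and $\partial_rW$ extend by odd reflection across all points of the ovals lying over $\gamma_k$, except the tips. At a tip, write $\partial_rz_j=\lambda T_j$ with $\lambda\in\R$. Then the functions
\[
\partial_rU+\tfrac12\lambda a_j\Re\eta^{-1},\qquad \partial_rW+\tfrac12\lambda a_jV_j\Re\eta^{-1}
\]
extend harmonically to $z_j$.
\end{Lemma}

\begin{proof}
The difference $\xi^{-1}-\eta^{-1}$ is Lipschitz in $\xi$. By \eqref{Had}--\eqref{sing}, each function in question has finite energy near the given point and zero trace on the oval. The reflection principle applies.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s-3}

\textbf{Part (i).} Conditions \eqref{side} give $(S_+-S_-)n^x=0$. Both sides of a rooted arc lie on the outer oval, so $S_+\neq S_-$ by Lemma~\ref{lem-S}(c). Hence $n^x=0$, and then $n^t=0$.

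\medskip\noindent
\textbf{Part (ii).} By Theorem~\ref{th2}, it suffices to show that every arc of a solution slides. The idea is that a moving arc produces, by analytic continuation, a bounded quantity near $z=\infty$ that is transported with the unbounded velocity $S\sim-4z$. Such a quantity cannot depend on $x$.

Call an arc \emph{moving} if $n^x\not\equiv0$ on $[0,1]\times\Sigma$. By \eqref{side} all other arcs slide, and by (i) the moving arcs are floating. Suppose that a moving arc exists. Let $\Sigma'\subset\Sigma$ be the set of $(x,t)$ at which $n^x(\cdot\,;x,t)\not\equiv0$ on every moving arc. By analyticity, $\Sigma'$ is open and dense.

\medskip\noindent
\emph{Step 1: $S$ continues across the moving arcs.} Let $(x,t)\in\Sigma'$. On a moving arc $n^x$ has finitely many zeros, so $S_+=S_-$ on the whole arc. Thus $S$ is continuous in a neighborhood of the arc, tips included. By Morera's theorem it is holomorphic there.

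The $g$ zeros of $p'$ in $\Omega$ depend continuously on $(x,t)$, so locally they stay outside a fixed loop around the arc. Cauchy's formula on this loop shows that the extended function $S$ is smooth in $(z,x,t)$.

Differentiate the identity $\Im S(\gamma_k(\tau;x,t);x,t)=0$. The $\tau$-derivative shows that $TS'$ is real. The other two derivatives then give $\Im\partial_rS=-TS'\,n^r$ for $r=x,t$. Put
\[
\mathcal A=\partial_tS+S\,\partial_xS .
\]
By \eqref{side}, on each moving arc
\begin{equation}\label{real}
\Im\mathcal A\equiv0,\qquad \Im\partial_xS\not\equiv0 .
\end{equation}

\medskip\noindent
\emph{Step 2: a smaller double.} For $(x,t)\in\Sigma'$, let $\widetilde{\mathfrak R}$ be the Schottky double of the union of $\Omega$ and the moving arcs. Near its ovals it coincides with $\mathfrak R$. In $\Omega$ we have
\[
\partial_rS=\frac{\partial_rq'-S\,\partial_rp'}{p'},\qquad \partial_rp'=2i\,\partial_z\partial_rU,\qquad \partial_rq'=2i\,\partial_z\partial_rW .
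\]
The ovals of $\widetilde{\mathfrak R}$ come from $\R\cup\{\infty\}$ and the sliding arcs. By Lemma~\ref{lem-slide} and reflection in $\R$, the differentials $\partial_rp'\,dz$ and $\partial_rq'\,dz$ continue meromorphically across these ovals and are real along them. Together with Step~1, this shows that $S$, $\partial_xS$ and $\mathcal A$ are meromorphic on $\widetilde{\mathfrak R}$. Each of them satisfies $f(P^*)=\overline{f(P)}$.

\medskip\noindent
\emph{Step 3: the bounded preimages of a large velocity.} Choose $R$, independent of $(x,t)\in\Sigma$, so that $\G^+\subset\{|z|<R\}$ and the conclusions of Lemma~\ref{lem-S}(b) hold on $|z|\ge R$. Put $\Omega_R=\Omega\cap\{|z|<R\}$. On the boundary of $\Omega_R$ in $\mathfrak R$ we have $dp\neq0$ and $|S|\le12R$. For $4R<|z|\le\infty$ we have $|S(z)|>12R$. By Rouch\'e's theorem, the equation
\begin{equation}\label{roots}
p'(\zeta)-q'(\zeta)/S(z)=0
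\end{equation}
then has exactly $g$ roots $\zeta\in\Omega_R$, counted with multiplicity. Let $\Pi(\zeta;z,x,t)$ be the monic polynomial in $\zeta$ with these roots.

Locally, the power sums of the roots are integrals over small circles in $\Omega$. By Lemma~\ref{lem-var}, the coefficients of $\Pi$ and the function $1/S$ are therefore holomorphic in a connected complex neighborhood $\mathcal N$ of $\{4R<|z|\le\infty\}\times\Sigma$. Outside a proper analytic subset $\mathcal D\subset\mathcal N$, the number of distinct roots is constant and they are locally holomorphic.

The set $\mathcal D$ cannot contain an open set of real points. So there is a polydisc $\mathcal P\subset\mathcal N\setminus\mathcal D$, centered at a finite real point $(z,x,t)$, all of whose real $(x,t)$ lie in $\Sigma'$. Denote the distinct roots on $\mathcal P$ by $\zeta_i(z;x,t)$.

\medskip\noindent
\emph{Step 4: one of the roots is transported.} We claim that, for some $i$,
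\begin{equation}\label{transp}
\partial_t\zeta_i+S(z)\,\partial_x\zeta_i\equiv0,\qquad \partial_x\zeta_i\not\equiv0\qquad\text{on }\mathcal P .
\end{equation}

Fix a real $(x,t)$ from $\mathcal P$. Choose an interior point $P_0$ of a moving arc such that $S(P_0)$ is not a critical value of $S$ on $\widetilde{\mathfrak R}$. Let $\phi_1(w)$ be the local inverse of $S$ at $P_0$. Then $\phi_2(w)=\phi_1(\bar w)^*$ is the local inverse at $P_0^*\neq P_0$. For real $w$ the point $\phi_1(w)$ lies on the arc. By \eqref{real} and Step~2,
\begin{equation}\label{pair}
\mathcal A\circ\phi_1\equiv\mathcal A\circ\phi_2,\qquad (\partial_xS)\circ\phi_1\not\equiv(\partial_xS)\circ\phi_2 .
\end{equation}
Both relations persist when $\phi_1$ and $\phi_2$ are continued along a common path that avoids the critical values. The two branches remain distinct.

Take a real $z_0$ from $\mathcal P$ such that $w_0=S(z_0)$ is not a critical value. Since $\widetilde{\mathfrak R}$ is connected, we can choose the path to end at $w_0$ with $\phi_1(w_0)=z_0$. By injectivity, $\phi_2(w_0)$ is not in $\{|z|\ge R\}$. Since $|w_0|>12R$, it does not lie on an oval, a moving arc, or the mirror image of a moving arc. Thus it lies in $\Omega_R$ or in $\Omega_R^*$. In the second case replace $\phi_2(w)$ by $\phi_2(\bar w)^*$. This preserves \eqref{pair}, because now $\phi_1(\bar w)^*=\phi_1(w)$.

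Then $\phi_2(S(z))$ solves \eqref{roots}, so near $z_0$ it coincides with some $\zeta_i(z;x,t)$. For all but isolated $z$ we have $p'(\zeta_i)\neq0$. At such $z$, the identity $S(\zeta_i;x,t)=S(z;x,t)$ also holds for nearby $(x,t)$. Differentiating it gives
\[
S'(\zeta_i)\,\partial_r\zeta_i=(\partial_rS)(z)-(\partial_rS)(\zeta_i),\qquad r=x,t,
\]
where $S'(\zeta_i)\neq0$. Hence \eqref{pair} gives both relations \eqref{transp}, as functions of $z$, at the chosen $(x,t)$.

There are finitely many indices $i$, so one of them serves a set of $(x,t)$ of positive measure. By analyticity, \eqref{transp} holds for that index.

\medskip\noindent
\emph{Step 5: conclusion.} Continue $\zeta_i$ along all paths in $\mathcal N\setminus\mathcal D$. This produces finitely many branches. All of them are roots of $\Pi$ and solve the equation in \eqref{transp}. Let $F$ be any elementary symmetric function of these branches. It is single-valued and locally bounded near $\mathcal D$, hence holomorphic in $\mathcal N$. It satisfies
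\begin{equation}\label{F}
\partial_xF+S^{-1}\partial_tF=0 .
\end{equation}
For real $(x,t)$ all roots of $\Pi$ lie in $|\zeta|<R$. So every coefficient in the expansion $F=\sum_{l\ge0}F_l(x,t)z^{-l}$ is bounded on $\Sigma$. By \eqref{S-inf}, the first two orders of \eqref{F} read
\[
\partial_xF_0=0,\qquad \partial_xF_1=\tfrac14\,\partial_tF_0 .
\]
Thus $F_1$ is an affine function of $x$. It is bounded on the unbounded interval $I$, so $\partial_tF_0=0$ and $F_0$ is constant. (A similar device is used for periodic solutions of the Benney chain; compare \cite{Bi}.)

The function $z(F-F_0)$ again solves \eqref{F} and has bounded coefficients. By induction, all $F_l$ are constant. Therefore $\zeta_i$ is a continuous root of a monic polynomial that does not depend on $x$, and $\partial_x\zeta_i\equiv0$. This contradicts \eqref{transp}, so there are no moving arcs. \qed

\section{Genus 0 and genus 1 condensates}\label{s-ex}

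In low genus, Theorem~\ref{th1} needs only a conformal map of $\Omega$.

\begin{Corollary}
Let $g=0$, and let $p=z+O(1/z)$ be the conformal map of $\Omega$ onto $\C^+$. Then $q=-2p^2$, $S=-4p$ and $V_j=-4p(z_j)$.
\end{Corollary}

\begin{proof}
The double is the $p$-sphere, and $p$ and $-2p^2$ have the required principal parts.
\end{proof}

Up to a rescaling of time, \eqref{Whit} is then the reduction of the Benney equations that Gibbons and Tsarev \cite{GT} associate with these slits.

For example, take the segment $[0,\ell e^{i\pi\beta}]$, $0<\beta<1$. The inverse map is $z=(p+\beta c)^{1-\beta}(p-(1-\beta)c)^\beta$, where $\ell=c\,\beta^\beta(1-\beta)^{1-\beta}$. The tip corresponds to $p=(1-2\beta)c$. Hence the kinetic equation is equivalent to
\[
\partial_t\ell-\frac{4(1-2\beta)}{\beta^\beta(1-\beta)^{1-\beta}}\,\ell\,\partial_x\ell=0 .
\]
By Theorem~\ref{th3}(i), the angle and the root cannot be modulated.

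Now let $g=1$. Let $K$, $E$ be the complete elliptic integrals with parameter $m$, and let $K'$, $E'$ be those with parameter $1-m$. For a unique $m\in(0,1)$ there is a conformal map $z=f(y)$ of the cylinder $\{0<\Im y<K'\}/2K\mathbb Z$ onto $\Omega$ such that
\[
f(y)=\frac c{y-iK'}+b+O(y-iK'),\qquad c>0,\quad b\in\R .
\]

\begin{Corollary}
If $g=1$, then
\begin{equation}\label{g1}
dp=c\Bigl(\frac{E'}{K'}-m\sn^2y\Bigr)dy,\qquad
S=-4b-\frac{4cm\sn y\cn y\dn y}{E'/K'-m\sn^2y}.
\end{equation}
\end{Corollary}

\begin{proof}
The double is $\C/(2K\mathbb Z+2iK'\mathbb Z)$. The function $m\sn^2y$ has principal part $(y-iK')^{-2}$, and its integral over the period $2iK'$ is $2iE'$. So $dp$ has real periods and the required pole. The same is true of $dq$, where $q=-2c^2m\sn^2y-4bp$.
\end{proof}

A natural example is a gas of solitons of equal amplitude, supported on a horizontal segment with endpoints $b\pm\ell+ih$. Let $\mathrm Z(y)=\int_0^y(\dn^2-\mu)$ be Jacobi's zeta function, where $\mu=E/K$. The classical slit map is
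\[
f(y)=b+ih+c\,\mathrm Z(y),\qquad c=\frac{2Kh}\pi,\qquad \ell=c\max_{\R}\mathrm Z .
\]
At the tips $\dn^2y=\mu$. By Legendre's relation, the denominator in \eqref{g1} equals $\pi/(2KK')$ there. The velocities of the tips $b\pm\ell+ih$ are therefore
\[
-4b\mp\frac{16hK^2K'}{\pi^2}\sqrt{\mu(1-\mu)(\mu+m-1)} .
\]

\section{Modulational dynamics on fixed curves}\label{s-mod}

Let the arcs lie on fixed smooth curves. Take $\alpha_j$ to be arclength, increasing as the arc grows, and write $\partial_j=\partial/\partial\alpha_j$. Put
\[
\mathcal I=4\int_{\G^+}u\Im z\,|dz|,\qquad \mathcal J=4\int_{\G^+}v\Im z\,|dz| .
\]
The quantity $\mathcal I$ is the average intensity $\langle|\psi|^2\rangle$ of the condensate \cite[Section~5]{TW}.

\begin{Proposition}\label{prop}
The velocities $V_j(\vec\alpha)$ are smooth, and
\begin{equation}\label{Egorov}
\partial_j\mathcal I=a_j^2,\qquad V_j=\frac{\partial_j\mathcal J}{\partial_j\mathcal I},\qquad
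\partial_jV_i=(V_j-V_i)\,\partial_j\log a_i\quad(i\neq j).
\end{equation}
\end{Proposition}

Thus \eqref{Whit} is semi-Hamiltonian in the sense of S.~Tsarev \cite{Ts}. Its metric $\sum a_j^2\,d\alpha_j^2$ is of Egorov type, and the potential of this metric is the average intensity.

\begin{proof}
By Lemma~\ref{lem-slide}, $\partial_jW-V_j\partial_jU$ is odd and harmonic on all of $\mathfrak R$. Hence
\begin{equation}\label{Rauch}
\partial_jW=V_j\,\partial_jU .
\end{equation}
At infinity,
\[
U=\Im\Bigl(z+\frac{\mathcal I}{2z}+\cdots\Bigr),\qquad W=\Im\Bigl(-2z^2+\frac{\mathcal J}{2z}+\cdots\Bigr).
\]
So $\mathcal I$ and $\mathcal J$ are smooth, by the proof of Lemma~\ref{lem-var}, and $\partial_j\mathcal J=V_j\partial_j\mathcal I$.

Apply Green's identity to $U$ and $\partial_jU$ in $\Omega$, with half-discs at $z_j$ and $\infty$ removed. Near $z_j$ we have $U=a_j\Re\eta$, and the singular part of $\partial_jU$ is $-\frac12a_j\Re\eta^{-1}$. The radial fluxes of $U\nabla\partial_jU-\partial_jU\,\nabla U$ through the two semicircles are equal. They tend to $\frac\pi2a_j^2$ and $\frac\pi2\partial_j\mathcal I$. This proves the first two formulae and the smoothness of $a_j$ and $V_j$.

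When only $\alpha_j$ varies, we may take $\Psi_y=\mathrm{id}$ near $z_i$, $i\neq j$. The coefficient of $\Re\xi$ at $z_i$ is a bounded linear functional on finite-energy harmonic functions that vanish on the arc near $z_i$. Applying it to \eqref{Rauch} gives $\partial_j(a_iV_i)=V_j\partial_ja_i$, which is the last formula.
\end{proof}

System \eqref{Whit} is diagonal with smooth real velocities, so its Cauchy problem is locally solvable for any choice of curves. For $g=0$ it is strictly hyperbolic, by Lemma~\ref{lem-S}(c). For $g\ge1$ velocities may coincide, as they do for a floating vertical segment.

Exact solutions come from the generalized hodograph method \cite{Ts,Kr}. Let $\varphi$ be a real polynomial. Let $dq_\varphi$ be the differential with real periods whose only pole is at $\infty$, with principal part $d\varphi$. Put $Y_j=(dq_\varphi/dp)(z_j)$.

\begin{Corollary}
Suppose that the equations
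\begin{equation}\label{hodo}
x=V_j(\vec\alpha)\,t+Y_j(\vec\alpha),\qquad j=1,\dots,N+g,
\end{equation}
hold at a point where all $D_j=t\,\partial_jV_j+\partial_jY_j$ are nonzero. Then they define a local solution of the kinetic equation.
\end{Corollary}

\begin{proof}
The proofs of Lemmas~\ref{lem-var} and~\ref{lem-slide} and of Proposition~\ref{prop} remain valid with $\varphi$ in place of $-2z^2$. So the $Y_j$ also satisfy the last equation in \eqref{Egorov}. On solutions of \eqref{hodo}, it follows that $t\,\partial_jV_i+\partial_jY_i=0$ for $i\neq j$. The implicit function theorem gives $\partial_x\alpha_j=1/D_j$ and $\partial_t\alpha_j=-V_j/D_j$. Hence \eqref{Whit} holds.
\end{proof}

\begin{Remark}
On fixed curves one may also read \eqref{PDE} pointwise at interior points, as in \cite{TW}. The two readings agree. Indeed, $2\pi(\partial_tu+\partial_xv)$ is the sum of the two inner normal derivatives of $Z=\partial_tU+\partial_xW$. It vanishes if \eqref{Whit} holds, since then $Z\equiv0$. If the $j$-th equation in \eqref{Whit} fails, Lemma~\ref{lem-slide} shows that this sum has the exact order $|z-z_j|^{-3/2}$ at $z_j$.
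\end{Remark}

\end{document}
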